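\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{lemma}{section}
\numberwithin{definition}{section}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\set}[1]{\left\lbrace#1\right\rbrace}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\normC}[2]{\norm{#1}_{C^{#2}}}
\DeclareMathOperator{\per}{per}

\title{A short proof of local rigidity for symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsodikovich proved that near an ellipse, the only domains with a rationally integrable symplectic billiard are ellipses.
We give a short and elementary proof of this theorem.
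It requires a bound on five derivatives of the boundary, rather than $127$.
\end{abstract}

\section{Introduction and the main result}\label{sec:intro}

The symplectic billiard of Albers and Tabachnikov \cite{AT} is the dynamical system whose periodic orbits are the polygons of critical area inscribed in a convex curve.
It is integrable in ellipses, and by analogy with the Birkhoff conjecture one asks whether there are other integrable tables.
Baracco and Bernardi \cite{BB} showed that only ellipses have their whole phase space foliated by non-contractible invariant curves.
With Nardi \cite{BBN}, they obtained rigidity of centrally symmetric tables from a foliation of a part of the phase space.
For Birkhoff billiards, the local version of the question was answered by Avila, De Simoi and Kaloshin \cite{ADK} near ellipses of small eccentricity, and by Kaloshin and Sorrentino \cite{KS} near any ellipse.
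Tsodikovich \cite{T} adapted the method of \cite{ADK} to symplectic billiards.

The purpose of this work is to give a simpler proof of his theorem.
We obtain it in the following form (see \eqref{eq:radial} for the meaning of ``close'', and Definition \ref{def:integrable} for rational integrability).

\begin{theorem}\label{thm:main}
For every ellipse $\mathcal{E}\subseteq\R^2$ and every $K>0$ there is $\varepsilon>0$ with the following property.
If a domain $\Omega$ is $C^5$ $K$-close and $C^0$ $\varepsilon$-close to $\mathcal{E}$, and its symplectic billiard is rationally integrable, then $\Omega$ is an ellipse.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{T} has $C^{127}$ and $C^1$ in place of $C^5$ and $C^0$, so it is a special case.
Also, we use integrability only through one consequence: for each $q\geq3$, every boundary point lies on some $q$-periodic orbit of rotation number $\frac1q$.
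\end{remark}

From \cite{ADK,T} we keep the guiding principle: the orbits of period $q$ make the $q$-th harmonic of the deformation quadratically small, and the five lowest harmonics correspond to ellipses.
For Birkhoff and outer billiards near a circle, the first order obstruction behind this principle is due to Ram\'irez-Ros \cite{RR}.

In \cite{T}, the quadratic bound comes from a second order expansion of the action, based on a quantitative implicit function theorem.
It carries a factor $q^{31}$ and holds in a limited range of $q$.
It is then combined with Sobolev interpolation and with estimates on changing the reference ellipse, to improve a closest ellipse.

We work with the radius of curvature $\rho$, in which the collision law is \emph{linear}, and we add up the collision equations along an orbit.
For a circle this sum vanishes on every polygon, so a rough location of the orbit already gives a quadratic bound.
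The result is
\[
|\hat\rho_q|\leq 50\pi\Big(\int_0^{2\pi}|\rho'|\Big)^2\qquad\text{for all }q\geq3,
\]
and after one affine change of coordinates, Parseval's identity forces $\rho'=0$.
We need neither the action, nor the implicit function theorem, nor the theory of twist maps.

Some of the ingredients have appeared elsewhere.
The affine normalization is the position of minimal perimeter, which goes back to Green \cite{Green} and Petty \cite{Petty}.
Baracco and Bernardi \cite{BB} use the tangent angle parametrization and the same normalization for symplectic billiards, and reach the latter by a topological argument.
Huang \cite{Huang} also fixes the reference ellipse by an exact normalization, in a recent local rigidity theorem for Birkhoff billiards.
Summing the orbit equations is the usual solvability condition at a resonance; compare \cite{KK}, where Birkhoff billiards near a circle are studied through the support function.

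\textbf{Structure of the paper:} Section \ref{sec:bg} contains the definitions, and the form of the collision law that we use.
Section \ref{sec:proof} opens with an outline and then proves the theorem.

\section{Background}\label{sec:bg}

Here we describe the dynamics and fix our conventions.
We write $\omega$ for the standard area form on $\R^2$ and $e_t=(\cos t,\sin t)$, so that $\omega(e_t,e_s)=\sin(s-t)$.

\subsection{Symplectic billiards}\label{subsec:billiards}

Let $\gamma$ be a counterclockwise parametrization of the boundary of a smooth strictly convex domain.
The phase cylinder consists of the pairs $(\gamma(t),\gamma(t'))$ with $\omega(\dot\gamma(t),\dot\gamma(t'))>0$, see \cite{AT}.
An orbit is a sequence of points $\gamma(t_j)$ in which consecutive pairs belong to the phase cylinder, and
\begin{equation}\label{eq:law}
\omega\big(\dot\gamma(t_j),\gamma(t_{j+1})-\gamma(t_{j-1})\big)=0\qquad\text{for all }j.
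\end{equation}
By a \emph{$q$-orbit} we mean a $q$-periodic orbit of rotation number $\frac1q$, that is, one that goes around the boundary once in $q$ steps.
Orientation preserving affine maps send $q$-orbits to $q$-orbits.

\subsection{Tangent angle parametrization}\label{subsec:angle}

An \emph{oval} is a bounded convex domain whose boundary is $C^3$ and has positive curvature.
We parametrize the boundary of an oval by the direction $t$ of its tangent:
\[
\dot\gamma(t)=\rho(t)e_t .
\]
The radius of curvature $\rho$ is a positive, $2\pi$-periodic, $C^1$ function.
In terms of any other regular counterclockwise parametrization $\Gamma(u)$,
\begin{equation}\label{eq:curvature}
\rho=\frac{|\Gamma'|^3}{\omega(\Gamma',\Gamma'')},\qquad
\frac{d}{dt}=\frac{|\Gamma'|^2}{\omega(\Gamma',\Gamma'')}\,\frac{d}{du}.
\end{equation}
The chord in \eqref{eq:law} equals $\int_{t_{j-1}}^{t_{j+1}}\rho(s)e_s\,ds$.
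Thus a $q$-orbit is given by a real sequence $(t_j)_{j\in\Z}$ with $0<t_{j+1}-t_j<\pi$ and $t_{j+q}=t_j+2\pi$, such that
\begin{equation}\label{eq:orbit}
\int_{t_{j-1}}^{t_{j+1}}\rho(s)\sin(s-t_j)\,ds=0\qquad\text{for all }j.
\end{equation}

\subsection{Rational integrability}\label{subsec:integrability}

We use the same notion of integrability as \cite{T}.

\begin{definition}\label{def:integrable}
A symplectic billiard is \emph{rationally integrable} if for each integer $q\geq3$ it has an invariant curve made up of $q$-orbits.
\end{definition}

As usual, an invariant curve is a non-contractible loop in the phase cylinder, so it projects onto the whole boundary.
Hence a rationally integrable oval satisfies:
\begin{equation}\label{eq:P}
\text{for all $q\geq3$ and $t\in\R$, there is a $q$-orbit with $t_0=t$.}
\end{equation}
We will not need this orbit to be unique, or to depend on $t$ in any regular way.

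\subsection{Norms and Fourier coefficients}\label{subsec:norms}

For a $2\pi$-periodic function $f$ we put
\[
\normC{f}{r}=\sum_{j=0}^r\max|f^{(j)}|,\qquad
\hat f_k=\frac1{2\pi}\int_0^{2\pi}f(t)e^{-ikt}\,dt .
\]
Choose coordinates in which $\mathcal{E}$ is the image of the unit circle under $M=\operatorname{diag}(a,b)$, with $a,b>0$.
A domain $\Omega$ is \emph{$C^r$ $\delta$-close} to $\mathcal{E}$ if
\begin{equation}\label{eq:radial}
\partial\Omega=\set{(1+n(u))Me_u\mid u\in\R}
\end{equation}
for a $2\pi$-periodic $C^r$ function $n$ with $\normC{n}{r}\leq\delta$.
In \cite{T} the parameter is $(ab)^{1/3}u$ rather than $u$.
This gives equivalent norms, with constants depending only on $\mathcal{E}$ and $r$, and does not affect the theorem.

We measure how far an oval is from a disc by
\[
V=\int_0^{2\pi}|\rho'(t)|\,dt\qquad\text{and}\qquad S=\sum_{k\in\Z}k^2|\hat\rho_k| .
\]
The perimeter of an oval is $\per(\Omega)=2\pi\hat\rho_0$.
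Since its boundary is closed, $\int_0^{2\pi}\rho(t)e_t\,dt=0$, which means that $\hat\rho_{\pm1}=0$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has four steps.
\begin{enumerate}
\item Every $q$-orbit is equally spaced, up to a relative error $4V$ (Lemma \ref{lem:spacing}).
\item The sum of the equations \eqref{eq:orbit} then bounds $\hat\rho_q$ by a multiple of $V^2$, uniformly in $q\geq3$ (Lemma \ref{lem:fourier}).
\item A linear map removes $\hat\rho_{\pm2}$ (Lemma \ref{lem:normalize}). After that, an integrable oval with small $S$ is a disc (Lemma \ref{lem:disc}).
\item The assumptions of the theorem make $S$ small (Subsection \ref{subsec:finish}).
\end{enumerate}
Whenever an integer $q\geq3$ is given, we write $h=\frac{2\pi}{q}$, so that $0<h\leq\frac{2\pi}3$.

\subsection{Spacing of periodic orbits}\label{subsec:spacing}

\begin{lemma}\label{lem:spacing}
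In an oval of perimeter $2\pi$ with $V\leq\frac1{20}$, every $q$-orbit satisfies
\[
|t_{j+1}-t_j-h|\leq4Vh\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
The mean of $\rho$ is $1$, so $\rho\geq1-V\geq\frac12$.
Put $\theta_j=t_{j+1}-t_j\in(0,\pi)$, and split the integral \eqref{eq:orbit} at $t_j$.
The sine has constant sign on each part, so the mean value theorem gives $\xi_j,\eta_j\in[t_{j-1},t_{j+1}]$ with
\[
\rho(\xi_j)(1-\cos\theta_j)=\rho(\eta_j)(1-\cos\theta_{j-1}).
\]
In terms of the increasing function $L(\theta)=\log(1-\cos\theta)$ on $(0,\pi)$, this implies
\[
|L(\theta_j)-L(\theta_{j-1})|=|\log\rho(\xi_j)-\log\rho(\eta_j)|\leq2\int_{t_{j-1}}^{t_{j+1}}|\rho'| .
\]
Over one period the right hand sides add up to $4V$.
In one period the sequence $L(\theta_j)$ travels from its minimum to its maximum and back, so these differ by at most $2V$.
The average of the $\theta_j$ is $h$, so $L(h)$ lies between this minimum and maximum. Therefore
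\begin{equation}\label{eq:L}
|L(\theta_j)-L(h)|\leq2V\leq\tfrac1{10}.
\end{equation}

It remains to invert $L$.
We have $\tan\frac{5h}8\leq2h$: by convexity it suffices to check $h=\frac{2\pi}3$, where it reads $2+\sqrt3\leq\frac{4\pi}3$.
Hence
\[
L'(\theta)=\cot\frac\theta2\geq\frac1{2h}\qquad\text{for }0<\theta\leq\frac{5h}4 .
\]
In particular $L(\frac{5h}4)-L(h)\geq\frac18$, so \eqref{eq:L} forces $\theta_j<\frac{5h}4$.
The bound on $L'$ thus holds between $\theta_j$ and $h$, and \eqref{eq:L} gives $|\theta_j-h|\leq2h\cdot2V$.
\end{proof}

\subsection{Fourier estimates for the radius of curvature}\label{subsec:fourier}

The next lemma is the only place where integrability is used.

\begin{lemma}\label{lem:fourier}
If an oval of perimeter $2\pi$ with $V\leq\frac1{20}$ satisfies \eqref{eq:P}, then
\[
|\hat\rho_{\pm q}|\leq50\pi V^2\qquad\text{for all }q\geq3 .
\]
\end{lemma}

\begin{proof}
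Extend each $x=(x_0,\dots,x_{q-1})\in\R^q$ to a sequence by $x_{j+q}=x_j+2\pi$, and define
\[
\Phi(x)=\sum_{j=0}^{q-1}\int_{x_{j-1}}^{x_{j+1}}\rho(s)\sin(s-x_j)\,ds .
\]
By \eqref{eq:orbit}, $\Phi$ vanishes on $q$-orbits.
The variable $x_j$ occurs in the summands with indices $j-1$, $j+1$ and $j$ modulo $q$. Differentiating them, we find
\begin{align*}
\frac{\partial\Phi}{\partial x_j}
&=\rho(x_j)\big[\sin(x_j-x_{j-1})+\sin(x_{j+1}-x_j)\big]-\int_{x_{j-1}}^{x_{j+1}}\rho(s)\cos(s-x_j)\,ds\\
&=\int_{x_{j-1}}^{x_{j+1}}\big(\rho(x_j)-\rho(s)\big)\cos(s-x_j)\,ds .
\end{align*}
Consequently, on the convex set $G=\set{x\mid 0<x_{j+1}-x_j\leq\frac{5h}4\text{ for all }j}$,
\begin{equation}\label{eq:gradient}
\sum_{j=0}^{q-1}\Big|\frac{\partial\Phi}{\partial x_j}\Big|
\leq\frac{5h}2\sum_{j=0}^{q-1}\int_{x_{j-1}}^{x_{j+1}}|\rho'|=5hV .
\end{equation}

Let $\phi(t)$ be the value of $\Phi$ at the equally spaced sequence $(t+jh)_j$:
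\[
\phi(t)=\sum_{j=0}^{q-1}\int_{-h}^{h}\rho(t+jh+s)\sin s\,ds .
\]
Given $t$, take a $q$-orbit with $t_0=t$.
By Lemma \ref{lem:spacing} it lies in $G$, and $|t_j-(t+jh)|\leq4Vhq=8\pi V$ for $0\leq j<q$.
Apply \eqref{eq:gradient} on the segment that joins this orbit, where $\Phi=0$, to $(t+jh)_j\in G$. We get
\begin{equation}\label{eq:phi}
|\phi(t)|\leq5hV\cdot8\pi V=40\pi hV^2\qquad\text{for all }t.
\end{equation}
On the other hand, since $qh=2\pi$,
\begin{align*}
\hat\phi_q=q\hat\rho_q\int_{-h}^he^{iqs}\sin s\,ds
&=iq\hat\rho_q\Big(\frac{\sin((q-1)h)}{q-1}-\frac{\sin((q+1)h)}{q+1}\Big)\\
&=-\frac{2iq^2\sin h}{q^2-1}\,\hat\rho_q .
\end{align*}
By concavity, $\sin h\geq\frac25h$ for $0<h\leq\frac{2\pi}3$, so $|\hat\phi_q|\geq\frac45h|\hat\rho_q|$.
Together with \eqref{eq:phi}, this gives $|\hat\rho_q|\leq50\pi V^2$.
Finally, $|\hat\rho_{-q}|=|\hat\rho_q|$ because $\rho$ is real.
\end{proof}

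\subsection{Normalized ovals}\label{subsec:normalized}

Since $\hat\rho_{\pm1}=0$, the only nonconstant harmonics left to control are $\hat\rho_{\pm2}$.

\begin{definition}\label{def:normalized}
An oval is \emph{normalized} if it has perimeter $2\pi$ and $\hat\rho_{\pm2}=0$.
\end{definition}

The following fact is classical \cite{Green,Petty}; we include the proof.

\begin{lemma}\label{lem:normalize}
Let $\Omega$ be an oval that contains a disc of diameter $1$.
Then $\per(B\Omega)$ attains its minimum over $B\in SL_2(\R)$.
For a minimizer $B$, the operator norm satisfies $\norm{B}\leq\frac12\per(\Omega)$, and the oval $\frac{2\pi}{\per(B\Omega)}B\Omega$ is normalized.
\end{lemma}

\begin{proof}
The closure of $B\Omega$ contains a segment of length $\norm{B}$, so $\per(B\Omega)\geq2\norm{B}$.
Hence a minimizer exists, and comparing it with the identity gives the bound on its norm.
Let $\rho$ be the radius of curvature of $B\Omega$ for a minimizer $B$.
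If $X$ is a traceless matrix, then $\exp(\tau X)\in SL_2(\R)$, and so
\[
0=\frac{d}{d\tau}\Big|_{\tau=0}\int_0^{2\pi}|\exp(\tau X)e_t|\,\rho(t)\,dt=\int_0^{2\pi}\langle Xe_t,e_t\rangle\,\rho(t)\,dt .
\]
For $X=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ the inner product equals $\cos2t$ and $\sin2t$, respectively.
Thus $\hat\rho_{\pm2}=0$, and rescaling preserves this.
\end{proof}

\begin{lemma}\label{lem:disc}
A normalized oval that satisfies \eqref{eq:P} and has $S\leq10^{-4}$ is a disc.
\end{lemma}

\begin{proof}
We have $\hat\rho_{\pm1}=\hat\rho_{\pm2}=0$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:parseval}
V^2\leq2\pi\int_0^{2\pi}|\rho'|^2=4\pi^2\sum_{|k|\geq3}k^2|\hat\rho_k|^2\leq4\pi^2S\sup_{|k|\geq3}|\hat\rho_k| .
\end{equation}
The supremum is at most $S$, so $V\leq2\pi S<\frac1{20}$, and Lemma \ref{lem:fourier} applies.
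Now \eqref{eq:parseval} gives
\[
V^2\leq200\pi^3S\,V^2\leq\tfrac23V^2 .
\]
Hence $V=0$, and the curvature is constant.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}\label{subsec:finish}

After applying $M^{-1}$, we may assume that $\mathcal{E}$ bounds the unit disc $D$.
If the theorem fails, there are rationally integrable domains $\Omega_m$, none of them an ellipse, with boundaries $(1+n_m(u))e_u$ such that
\[
\normC{n_m}{5}\leq K,\qquad\normC{n_m}{0}\to0 .
\]
By the Arzel\`a--Ascoli theorem, $n_m\to0$ in $C^2$.
So $\per(\Omega_m)\to2\pi$, and for large $m$ the domain $\Omega_m$ is an oval that contains $\frac12D$.

Let $B_m$ be minimizers given by Lemma \ref{lem:normalize}.
They are bounded, so we may assume that $B_m\to B\in SL_2(\R)$.
The ellipse $BD$ has area $\pi$, and
\[
\per(BD)=\lim\per(B_m\Omega_m)\leq\lim\per(\Omega_m)=2\pi .
\]
By the isoperimetric inequality, a domain of area $\pi$ and perimeter at most $2\pi$ is a disc.
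Hence $B$ is a rotation, and $\lambda_m=2\pi/\per(B_m\Omega_m)\to1$.

The ovals $\lambda_mB_m\Omega_m$ are normalized, and they satisfy \eqref{eq:P} by affine invariance.
Their boundary parametrizations $\Gamma_m(u)=\lambda_m(1+n_m(u))B_me_u$ are bounded in $C^5$, and converge in $C^2$ to the parametrization $Be_u$ of the unit circle.
Thus $|\Gamma_m'|$ and $\omega(\Gamma_m',\Gamma_m'')$ tend to $1$ uniformly.
By \eqref{eq:curvature}, the radii of curvature $\rho_m(t)$ of these ovals tend to $1$ uniformly, and $|\rho_m'''(t)|\leq C$ with $C$ independent of $m$.

Let $S_m$ be the sum $S$ for $\rho_m$, and let $N\geq1$ be an integer.
We bound the terms with $|k|\leq N$ directly, and the others by the Cauchy--Schwarz inequality and Parseval's identity:
\begin{align*}
S_m&\leq2N^3\max|\rho_m-1|+\Big(\sum_{|k|>N}k^{-2}\Big)^{1/2}\max|\rho_m'''|\\
&\leq2N^3\max|\rho_m-1|+C\sqrt{2/N}.
\end{align*}
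Taking first $N$ and then $m$ large, we get $S_m\leq10^{-4}$.
By Lemma \ref{lem:disc}, the oval $\lambda_mB_m\Omega_m$ is a disc.
So $\Omega_m$ is an ellipse, and this contradiction proves the theorem. \qed

\end{document}
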